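\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbf R}
\def\T{\mathbf T}
\def\Z{\mathbf Z}
\def\PP{\mathbb P}
\let\al=\alpha
\let\e=\epsilon
\let\na=\nabla
\let\pa=\partial
\let\om=\omega
\let\la=\lambda
\let\les=\lesssim
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[MHD equations at vanishing Prandtl number]
{Global well-posedness of the MHD equations in a homogeneous magnetic field at vanishing magnetic Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study small integrable perturbations of a homogeneous magnetic field, with a smallness threshold independent of the viscosity $\nu\in[0,1]$ and the resistivity $\mu\in[0,1]$. In the plane and in a two-dimensional strip, we prove global stability in $H^1$ with no relation between $\nu$ and $\mu$. The solution stays small in higher Sobolev norms if $\nu\ge\mu^A$, where $A$ is any fixed exponent. In $\R^3$ we prove global well-posedness for axisymmetric data with swirl if $\min(\nu,\mu)\ge\max(\nu,\mu)^A$.
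\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\pa_tv+v\cdot\na v+\na p=\nu\Delta v+b\cdot\na b,\\
\pa_tb+v\cdot\na b=\mu\Delta b+b\cdot\na v,\\
\dv v=\dv b=0
\end{array}\right.
\end{equation}
for a velocity $v$ and a magnetic field $b$ in a domain $\Omega\subseteq\R^d$. The constants $\nu,\mu\in[0,1]$ are the viscosity and the resistivity, and $\nu/\mu$ is the magnetic Prandtl number. Our subject is the stability of the state $(0,B_0)$, $B_0=e_1$, with a threshold that depends on neither coefficient.

For $d=2$ and $\nu,\mu>0$ smooth solutions are global \cite{ST}, but the classical bounds degenerate with the coefficients. For fixed $\nu>0$ and $\mu=0$, small perturbations of $(0,B_0)$ are global as well \cite{LXZ,RWXZ,DPZ}. Much less is known for $\nu=0<\mu$; see \cite{JW} and the discussion in \cite{JRZ}.

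Uniform results rely on the propagation of Alfv\'en waves. Put
\[
z_\pm=v\pm(b-B_0),\qquad \mu_1=\frac{\nu+\mu}2,\qquad\mu_2=\frac{\nu-\mu}2,
\]
and let $\PP$ be the Leray projection. Then \eqref{MHD} becomes
\begin{equation}\label{Els}
\pa_tz_\pm\mp\pa_1z_\pm-\mu_1\Delta z_\pm-\mu_2\Delta z_\mp=-\PP(z_\mp\cdot\na z_\pm).
\end{equation}
Bardos, Sulem and Sulem \cite{BSS} treated $\nu=\mu=0$. Cai and Lei \cite{CL} and He, Xu and Yu \cite{HXY} obtained a uniform threshold for $\nu=\mu\ge0$. Wei and Zhang \cite[Section 4]{WZ1} allowed different coefficients, for weighted H\"older data on $\R^k\times\T^{d-k}$ with $k\ge2$, provided that $\mu_2/\mu_1$ is small. They later reached $k=1$ by a comparison principle \cite{WZ2}. Jiang, Ren and Zhou \cite{JRZ} treat every fixed Prandtl number in unweighted Sobolev spaces. In our normalization their threshold is $c\mu_1^{2/3}$, with $c$ depending on $\nu/\mu$.

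The aim of this paper is to drop the assumption that $\nu$ and $\mu$ are close, and above all to let $\nu/\mu$ tend to zero. Fix $m$ and $A$ as large as desired, and let $z=(z_+,z_-)$ initially have size $\e\le\e_0(m,A)$ in $W^{N,1}$, where $N=N(m,A)$. Theorems \ref{thm2} and \ref{thm3} give the following, with $C$ independent of $\nu$ and $\mu$.
\begin{enumerate}
\item In $\R^2$ and in $\R\times[0,1]$, we have $\sup_t\|z(t)\|_{H^1}\le C\e$ for \emph{every} $(\nu,\mu)\in[0,1]^2$.
\item In the same domains, $\sup_t\|z(t)\|_{H^m}\le C\e$ if $\nu\ge(\e\mu)^A$.
\item In $\R^3$, axisymmetric data, with swirl allowed, give a global solution with the same $H^m$ bound if $\min(\nu,\mu)\ge(\e\max(\nu,\mu))^A$.
\end{enumerate}

Let us describe the difficulty. Because of the term $\mu_2\Delta z_\mp$, each Alfv\'en wave leaves behind it a wake of height about $\e\mu_1$. This is the part called $z^{(2)}_\pm$ in \cite{WZ1}. If $\nu\ll\mu$, the wake is hardly damped: it spreads along $B_0$, and its gradient decays only like $t^{-1/2}$. In the geometries above, however, every nonlinear term contains in effect a derivative along $B_0$. The self-interaction of the wake then gains a factor $\mu_1$ and diverges only logarithmically. This lets us follow the solution for a time of any polynomial length in $1/(\e\mu_1)$. By then it is small enough for unweighted energy estimates. The proof has three main ingredients.
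\begin{itemize}
\item An exact formula for the linearized flow as a superposition of translated heat flows. It gives pointwise bounds that are uniform in $\nu/\mu$.
\item An $L^1$ estimate for the interactions of waves and wakes, in the spirit of \cite{Gl,BSS}. It loses derivatives but gains a small power of time.
\item A high order energy estimate, which pays for the lost derivatives. Its weights are built from the solution and are capped at a level depending on the frequency, so as to be compatible with the degenerate diffusion. We combine them with the ghost weight of Alinhac \cite{Al}, used for MHD in \cite{CL}.
\end{itemize}

Our data are smoother and more integrable than those of \cite{WZ1}. We do not obtain an $H^m$ bound for all times in the cusp $\nu<(\e\mu)^A$, nor global smoothness when $\nu=0<\mu$. General three-dimensional data are not covered either, since the transverse part of the nonlinearity then has no derivative along $B_0$.

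\section{Function spaces and symmetric extension}

\subsection{Admissible vector fields}
Write $X=(x,y)$ with $x=x_1\in\R$ and $y\in\R^{d-1}$. A divergence free field $f$ is called \emph{admissible} in each of the following settings.
\begin{itemize}
\item $\Omega=\R^2$, with no further condition.
\item $\Omega=\R\times[0,1]$. We extend $f^1$ evenly and $f^2$ oddly to $\R\times\T$, $\T=\R/2\Z$, as in \cite{WZ1}. All norms and equations refer to the extension. For regular fields this encodes the Navier conditions $f^2=\pa_2f^1=0$ on $\pa\Omega$. Admissible fields in $L^2$ have zero mean in $y$.
\item $\Omega=\R^3$ and $f=f^1e_1+f^re_r+f^\vartheta e_\vartheta$, where $(r,\vartheta)$ are polar coordinates in $y$ and the coefficients depend only on $(x,r)$.
\end{itemize}
Radial Fourier multipliers and the flow of \eqref{Els} preserve admissibility.

Let $f^\flat=f^2e_2$ if $d=2$ and $f^\flat=f^re_r$ if $d=3$. The field $\tilde f=f^1e_1+f^\flat$ is divergence free. We measure fields on the sections $\{x=\mathrm{const}\}$ by
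\[
|f|_j(x)=\sum_{|\al|\le j}\|\pa^\al f(x,\cdot)\|_{L^2_y},\qquad |f|_j^*=|f^\flat|_j+|\pa_1f|_{j-1},
\]
where $|\cdot|_{-1}=0$. We have $f^\flat=\Pi f'$, where $f'=(f^2,\dots,f^d)$ and $\Pi=\na_y\Delta_y^{-1}\dv_y$ is the identity if $d=2$. Since $\dv_yf'=-\pa_1f^1$,
\begin{equation}\label{flat}
|f^\flat|_j\les|f|_j,\qquad|\na f^\flat|_j\les|\pa_1f|_j.
\end{equation}

\begin{lemma}\label{struct}
Let $f,g\in H^\infty$ be admissible. Then
\[
\PP(f\cdot\na g)=\PP F(f,g),\qquad\curl(f\cdot\na g)=\tilde f\cdot\na\curl g+Q(f,g),
\]
where $F$ and $Q$ are bilinear and
\begin{align}
\|F(f,g)\|_{W^{n,1}}&\le C_n\sum_{i+j\le n+1}\int_\R\big(|f|_i|g|_j^*+|f|_j^*|g|_i\big)dx,\label{Fest}\\
|Q(f,g)|&\les|\na f|\big(|\pa_1g|+|\na g^\flat|\big)+\big(|\pa_1f|+|\na f^\flat|\big)|\na g|.\label{Qest}
\end{align}
\end{lemma}

\begin{proof}
The term $\tilde f\cdot\na g=f^1\pa_1g+f^\flat\cdot\na g$ obeys \eqref{Fest}. Its contribution to $Q$ is $\sum_i\na\tilde f^i\times\pa_ig$, which obeys \eqref{Qest}. This settles $d=2$.

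If $d=3$, put $f^\sharp=f-\tilde f$. Then $f\cdot\na g$ has two more terms,
\[
f^\sharp\cdot\na g^\flat=\frac{f^\vartheta g^r}re_\vartheta,\qquad
f^\sharp\cdot\na g^\sharp=-\frac{f^\vartheta g^\vartheta}re_r=\na_yP,\qquad P=\int_r^\infty f^\vartheta g^\vartheta\frac{dr'}{r'}.
\]
Take $F=\tilde f\cdot\na g+f^\sharp\cdot\na g^\flat-(\pa_1P)e_1$. Fubini's theorem gives $\|\pa_1^jP\|_{L^1_y}\le\|\pa_1^j(f^\vartheta g^\vartheta)\|_{L^1_y}$. The other derivatives of $\pa_1P$ are derivatives of $\pa_1(f^\sharp\cdot\na g^\sharp)$. This proves \eqref{Fest}. Finally \eqref{Qest} follows from
\[
|\curl(Ge_\vartheta)|\le|\pa_1G|+|\pa_rG+G/r|,\qquad|\curl(Ge_r)|=|\pa_1G|,
\]
together with $|f^\vartheta|/r\le|\na f|$, $|g^\vartheta|/r\le|\na g|$ and $|g^r|/r\le|\na g^\flat|$.
\end{proof}

\subsection{Slowly varying weights}
The indices $k,l\ge2$ are powers of two. Let $S_k$ have symbol $\varphi(\xi/k)$, where $\varphi$ is smooth and radial, equals $1$ on $|\xi|\le1/2$ and vanishes on $|\xi|\ge1$. Put $\Delta_k=S_{2k}-S_k$.

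A weight $W(x)>0$ is \emph{tempered} if $W(x)\les\langle x-x'\rangle^6W(x')$. We write $\Phi*$ for convolution in $x$ with a nonnegative kernel that may vary from place to place, but whose moments of each order are uniformly bounded. If $W$ is tempered, then $\Phi*$ is bounded on $L^2(Wdx)$, and
\[
\Phi*W\les W,\qquad W\,(\Phi*f)\le\Phi*(Wf)\quad(f\ge0).
\]
A multiplier $\mathcal T$ with symbol $\chi(\xi/k)$, $\chi\in C_c^\infty$, satisfies $|\mathcal Tf|_0\le\Phi*|f|_0$. Hence for divergence free $f$,
\begin{equation}\label{BS}
|\Delta_kf|_j\le k^{j-1}\Phi*|\Delta_k\curl f|_0.
\end{equation}
For the same reason, the Bernstein inequalities hold with tempered weights:
\begin{equation}\label{Bern}
\int W|\na^j\Delta_kf|^2dX\approx k^{2j}\int W|\Delta_kf|^2dX.
\end{equation}

\section{Long time estimates for the viscous MHD equations}

\subsection{Main result}
From now on we fix integers $m\ge4$ and $A\ge3$, and set
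\[
N=m+900A,\qquad n=m+24,\qquad\delta=\frac1{8A}.
\]
All constants depend only on $m$ and $A$. The initial data are admissible and satisfy
\begin{equation}\label{data}
\sum_{|\al|\le N}\big(\|\pa^\al z_+(0)\|_{L^1}+\|\pa^\al z_-(0)\|_{L^1}\big)\le\e .
\end{equation}
In this section $0<\nu,\mu\le1$ and $z(0)\in H^\infty$. By the classical theory \cite{ST}, there is a unique local $H^\infty$ solution. It continues as long as its $H^m$ norm is bounded, and it is global if $d=2$.

\begin{proposition}\label{long}
There is $\e_0>0$ such that the following holds if $0<\e\le\e_0$. Define $T_*$ by $1+\mu_1T_*=(\e\mu_1)^{-4A}$. Then the solution exists on $[0,T_*]$, and for some $T_1\in[0,T_*]$,
\[
\sup_{0\le t\le T_*}\|z(t)\|_{H^m}\le C\e,\qquad\|z(T_1)\|_{H^m}\le C\e(\e\mu_1)^A.
\]
\end{proposition}

\subsection{Representation formula for the linearized flow}
Let $\tau=\tau(t)=1+\mu_1t$ and $q=q(t)=\mu_1\tau^{-1/2}\le1$. The waves and the wake are described by
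\[
K_\pm(t,x)=\big(\sqrt\tau+|x\pm t|\big)^{-3/2},\qquad K_0(t,x)=q\,(1+q|x|)^{-3/2}.
\]
Put $F_\pm=F(z_\mp,z_\pm)$. We collect the data and the nonlinear terms in the measures
\[
d\sigma_j=\sum_\pm\sum_{|\al|\le j}\Big(\|\pa^\al z_\pm(0,x,\cdot)\|_{L^1_y}\,\delta_{t=0}\,dx+\|\pa^\al F_\pm(t,x,\cdot)\|_{L^1_y}\,dt\,dx\Big),
\]
and write $K*\sigma(t,x)=\int_{0\le t'\le t}K(t-t',x-x')\,d\sigma(t',x')$.

\begin{lemma}\label{lin}
For $0\le j\le N-12$,
\[
|z_\pm|_j\les(K_\pm+K_0)*\sigma_{j+12},\qquad|z_\pm|_j^*\les(K_\pm+qK_0+qK_\mp)*\sigma_{j+12}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\mu_2|\xi|^2$. The linear flow of \eqref{Els} has symbol $e^{-\mu_1t|\xi|^2}e^{t\mathsf M}$, where
\[
\mathsf M=\begin{pmatrix}i\xi_1&-\zeta\\-\zeta&-i\xi_1\end{pmatrix},\qquad\mathsf M^2=(\zeta^2-\xi_1^2)\,\mathrm{Id}.
\]
So $e^{t\mathsf M}=U'\,\mathrm{Id}+U\mathsf M$, where $U''=(\zeta^2-\xi_1^2)U$, $U(0)=0$ and $U'(0)=1$. Riemann's formula for the telegraph equation \cite{CH} reads
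\[
U=\frac12\int_{-t}^t\mathcal I_0\,e^{is\xi_1}ds,\qquad\text{where}\quad
\mathcal I_j=\frac1\pi\int_0^\pi e^{\zeta\sqrt{t^2-s^2}\cos\theta}\sin^{2j}\theta\,d\theta .
\]
Integration by parts in $\theta$ gives $(\pa_t,\pa_s)\mathcal I_j=\frac{\zeta^2}{2j+1}(t,-s)\,\mathcal I_{j+1}$. Therefore $e^{t\mathsf M}$ has off-diagonal entries $V$ and diagonal entries $e^{\pm it\xi_1}+V_\pm$, where
\begin{equation}\label{V}
V=-\frac\zeta2\int_{-t}^t\mathcal I_0\,e^{is\xi_1}ds,\qquad V_\pm=\frac{\zeta^2}2\int_{-t}^t(t\pm s)\,\mathcal I_1e^{is\xi_1}ds.
\end{equation}
Integrating by parts in $s$, we also get
\begin{equation}\label{dV}
\begin{aligned}
i\xi_1V&=-i\zeta\sin(t\xi_1)-\frac{\zeta^3}2\int_{-t}^ts\,\mathcal I_1e^{is\xi_1}ds,\\
i\xi_1V_\pm&=\pm\frac{\zeta^2t}2e^{\pm it\xi_1}+\int_{-t}^t\Big(\mp\frac{\zeta^2}2\mathcal I_1+\frac{\zeta^4}6s(t\pm s)\,\mathcal I_2\Big)e^{is\xi_1}ds.
\end{aligned}
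\end{equation}
After multiplication by $e^{-\mu_1t|\xi|^2}$, each integral is a superposition of derivatives of heat flows $e^{\varrho\Delta}$, translated by $s$. Since $|\mu_2|\le\mu_1$, their time parameter satisfies
\[
\varrho=\mu_1t-\mu_2\sqrt{t^2-s^2}\cos\theta\ge\mu_1\frac{t^2\sin^2\theta+s^2\cos^2\theta}{2t}\ge\frac{\mu_1}{4t}(s^2+t^2\sin^2\theta).
\]
Put $\Theta=1+\sqrt\varrho+|x+s|$. Then
\begin{equation}\label{Theta}
\sin\theta\les\tau^{-1/2}\Theta,\qquad\mu_1|s|\les\tau^{1/2}\Theta.
\end{equation}
In particular $\Theta\gtrsim1+q|x|+\sqrt\tau\sin\theta+|x+s|$. Integrating first in $s$ and then in $\theta$, we find
\begin{equation}\label{K0}
\mu_1\int_0^\pi\!\!\int_{-t}^t\Theta^{-7/2}ds\,d\theta\les K_0(t,x).
\end{equation}

We now apply Duhamel's formula to $z(0)=\PP z(0)$ and $\PP F_\pm$. By Lemma \ref{heat}, a homogeneous multiplier of degree $i$ contributes the kernel $\Theta^{-i-3/2}$. The term $e^{\pm it\xi_1}$ gives $K_\pm$. The integrands in \eqref{V} give
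\[
\mu_1\Theta^{-7/2}+\mu_1^2t\sin^2\theta\,\Theta^{-11/2}\les\mu_1\Theta^{-7/2}.
\]
With \eqref{K0}, this proves the first estimate.

For the second one, note that
\[
(\PP F)^\flat=\Pi\,\pa_1\Delta^{-1}(\pa_1F'-\na_yF^1),\qquad\pa_1\PP F=\sum_i\pa_1(\pa_i\Delta^{-1}\PP)\pa_iF,
\]
and that $\Pi$ is bounded on $L^2_y$. So we may replace \eqref{V} by \eqref{dV}, times a multiplier of degree $-1$. The boundary terms in \eqref{dV} give $q(K_++K_-)$. By \eqref{Theta}, the integrands give
\[
\mu_1^3|s|\sin^2\theta\,\Theta^{-13/2}+\mu_1^2\sin^2\theta\,\Theta^{-9/2}+\mu_1^4t|s|\sin^4\theta\,\Theta^{-17/2}\les q\mu_1\Theta^{-7/2}.
\]
We conclude by \eqref{K0}.
\end{proof}

\subsection{Interaction of waves and wakes}

\begin{lemma}\label{inter}
Let $K\in\{K_\mp,K_0\}$ and $K'\in\{K_\pm,qK_0,qK_\mp\}$. For all $t_1,t_2\in[0,T]$ and $c_1,c_2\in\R$,
\[
\int_{\max(t_1,t_2)}^T\int_\R\max_{i=1,2}\tau(t-t_i)^\delta\,K(t-t_1,x-c_1)K'(t-t_2,x-c_2)\,dx\,dt\les1+\mu_1\tau(T)^\delta .
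\]
\end{lemma}

\begin{proof}
Let $I,J\le\tau(T)$ be powers of two, and put $L=\max(I,J)$ and $\ell=\min(I,J)$. Let $\Lambda$ be the integral of $KK'$ over the times with $\tau(t-t_1)\in[I,2I)$ and $\tau(t-t_2)\in[J,2J)$. These times form an interval of length at most $\ell/\mu_1$.

For $\tau\approx I$, the kernel $K_\pm$ is bounded by a function of $x\pm t$ with integral $CI^{-1/4}$ and supremum $CI^{-3/4}$. Likewise $K_0$ is bounded by a function of $x$ with integral $C$ and supremum $C\mu_1I^{-1/2}$. Any two of $x+t$, $x-t$, $x$ are coordinates in the $(t,x)$ plane. There are four cases.

For two opposite waves, $\Lambda\les(IJ)^{-1/4}$.

For a wave with $\tau\approx I$ and a wake with $\tau\approx J$, we discard any extra factor $q$ and get
\[
\Lambda\les\min\big(I^{-1/4},\,I^{3/4}J^{-1/2}\big)\le I^{-1/8}J^{-1/16}.
\]
The same holds with $I$ and $J$ exchanged.

For the pair $(K_\mp,qK_\mp)$, we put the kernel with the smaller $\tau$ in $L^1_x$ and the other in $L^\infty_x$. This gives $\Lambda\les J^{-1/2}(\ell/L)^{3/4}\le L^{-1/2}$.

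For the pair $(K_0,qK_0)$, the same argument gives $\Lambda\les\mu_1(\ell/L)^{1/2}$.

Multiply by $L^\delta$ and sum over $I,J$. Since $0<\delta<1/16$, the first three cases contribute $O(1)$ and the last contributes $O(\mu_1\tau(T)^\delta)$.
\end{proof}

\subsection{Weighted energy estimate}
The next bound grows with $\tau$. What matters is that the exponent is independent of $N$ and that no negative power of $\mu_1$ occurs.

\begin{proposition}\label{high}
Suppose that the solution is smooth on $[0,T]$ and that $\sigma_n([0,T]\times\R)\le2\e$. If $\e$ is small enough, then
\[
\int_0^t\|F_\pm(t')\|_{W^{N-7,1}}\,dt'\les\e^2\tau(t)^3\qquad(0\le t\le T).
\]
\end{proposition}

\begin{proof}
We may assume $z(0)\neq0$.
\smallskip

\noindent{\bf Step 1.} The weights.

Let $\sigma$ be the sum of $\sigma_n$ restricted to $[0,T]\times\R$ and of $\sigma_N$ restricted to $t=0$. For a small absolute constant $\gamma$, fixed in Step 2, define
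\[
\eta_\pm(t,x)=\frac\gamma\e\int\big\langle\gamma\big(x-x'\pm(t-t')\big)\big\rangle^{-3/2}d\sigma(t',x'),\qquad\bar\eta=\eta_++\eta_-.
\]
Then $\eta_\pm$ is a function of $x\pm t$. With absolute constants,
\begin{gather*}
\int\eta_\pm\,dx\le C,\qquad\iint\eta_+\eta_-\,dx\,dt\le C,\qquad\eta_\pm\le3\gamma,\\
|\pa_1^j\eta_\pm|\le C\gamma^j\eta_\pm\quad(j=1,2),\qquad\eta_\pm(t,x)\le C\langle x-x'\rangle^{3/2}\eta_\pm(t,x').
\end{gather*}
Lemma \ref{lin} and the embedding $W^{3,1}\subset L^\infty$ on unit cubes give
\begin{equation}\label{low}
|z_\pm|_4\les\e\eta_\pm+\rho,\qquad|z_\pm|_4^*\les\e\eta_\pm+\beta_1,\qquad|z_\pm(0)|_{N-3}\les\e\eta_\pm(0).
\end{equation}
Here $\rho=K_0*\sigma$, and $\beta=q*\sigma$ and $\beta_1=(q^2+q\tau^{-3/4})*\sigma$ depend only on $t$. By Minkowski's inequality,
\begin{equation}\label{beta}
\rho+\beta_1\les\beta\les\e\mu_1,\quad\|\rho\|_{L^2_x}\les\e\mu_1^{1/2},\quad\int_0^t\Big(\beta_1+\frac{\beta^2}{\mu_1}\Big)\les\e(1+\log\tau).
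\end{equation}

For each $k$ put $\la=\mu_1k^2$. For a large absolute constant $M$, also fixed in Step 2, let
\[
a_\pm=\frac1{\eta_\pm+M\la},\qquad a=\frac1{\bar\eta+M\la},\qquad g=\int_{-\infty}^x(\eta_--\eta_+)\,dx'.
\]
The weights $a,a_\pm$ are tempered, uniformly in all parameters. Moreover $|g|\le C$ and
\begin{equation}\label{ghost}
(\pa_t\mp\pa_1)(e^ga_\pm)=-2\eta_\mp e^ga_\pm.
\end{equation}
The three weights are close in the sense that
\begin{equation}\label{adiff}
a_\pm-a=\eta_\mp a_\pm a\le(M\la)^{-1/2}(\eta_\mp a_\pm)^{1/2}a^{1/2}.
\end{equation}
With $\chi=\bar\eta a\le1$, we also have
\begin{equation}\label{da}
|\pa_1a_\pm|\les\chi a_\pm,\quad|\pa_ta|+|\pa_1a|\les\chi a,\quad\la\chi+\mu_1\bar\eta\les\min(\bar\eta,\la).
\end{equation}

Let $\om_{k,\pm}=\Delta_k\curl z_\pm$ and $\om_k=(\om_{k,+},\om_{k,-})$. When $k$ is fixed we write $\om_\pm$ for $\om_{k,\pm}$. Choose $\varsigma=\pm1$ with $\mu_2=\varsigma|\mu_2|$, and put $\om_*=\om_++\varsigma\om_-$ and $\mu_0=\min(\nu,\mu)=\mu_1-|\mu_2|$. Define
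\begin{align*}
E_k&=\sum_\pm\int e^ga_\pm|\om_\pm|^2,\qquad\tilde D_k=\mu_1k^{-2}\int a|\pa_1\om_k|^2,\\
D_k&=\la\int a|\om_*|^2+\sum_\pm\int(\eta_\mp+\mu_0k^2)\,a_\pm|\om_\pm|^2.
\end{align*}
We claim that
\begin{equation}\label{near}
\sum_\pm\int\min(\bar\eta,\la)\,a_\pm|\om_\pm|^2\les D_k.
\end{equation}
Indeed, at a point where $\eta_+\ge\eta_-$ we have $\bar\eta\le2\eta_+$ and $a_+\le\min(a_-,2a)$, while $|\om_+|^2\le2|\om_*|^2+2|\om_-|^2$. The other case is symmetric.
\smallskip

\noindent{\bf Step 2.} The energy inequality.

By Lemma \ref{struct},
\begin{equation}\label{vort}
(\pa_t\mp\pa_1+\tilde z_\mp\cdot\na)\om_\pm=\mu_1\Delta\om_\pm+\mu_2\Delta\om_\mp-R_{k,\pm},
\end{equation}
where $R_{k,\pm}=[\Delta_k,\tilde z_\mp\cdot\na]\curl z_\pm+\Delta_kQ(z_\mp,z_\pm)$. Multiply by $e^ga_\pm\om_\pm$, add, and integrate. The diffusion terms equal
\begin{align*}
&\mu_0\sum_\pm\int e^ga_\pm\om_\pm\cdot\Delta\om_\pm+|\mu_2|\int e^ga\,\om_*\cdot\Delta\om_*\\
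&\qquad+|\mu_2|\int e^g\big((a_+-a)\om_++\varsigma(a_--a)\om_-\big)\cdot\Delta\om_*.
\end{align*}
Each weight $W\in\{e^ga,e^ga_\pm\}$ satisfies $|\pa_1^2W|\le C\gamma^2W$. By \eqref{Bern}, we can fix $\gamma$, independently of $M$, so that for $f=\om_\pm,\om_*$,
\[
-\int Wf\cdot\Delta f=\int W|\na f|^2-\frac12\int\pa_1^2W|f|^2\ge ck^2\int W|f|^2.
\]
Since $\mu_0+|\mu_2|=\mu_1$ and $a\le a_\pm$, the first line of the diffusion terms and \eqref{ghost} together give at most $-cD_k$. By \eqref{adiff} and \eqref{Bern}, the second line is at most $CM^{-1/2}D_k$. We fix $M$ so large that it is absorbed.

The transport terms give, by \eqref{low}, \eqref{beta}, \eqref{da} and \eqref{near},
\[
\int|z_\mp^1||\pa_1(e^ga_\pm)||\om_\pm|^2\les\int(\e\eta_\mp+\e\mu_1)(\chi+\bar\eta)\,a_\pm|\om_\pm|^2\les\e D_k.
\]
Hence, for small $\e$,
\begin{equation}\label{Ek}
\frac d{dt}E_k+cD_k\les\sum_\pm\int a_\pm|\om_\pm||R_{k,\pm}|.
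\end{equation}

We estimate the right side for the plus sign. Lemma \ref{comm} states that
\begin{equation}\label{R}
|R_{k,+}|_0\les\sum_{l\ge k/8}\frac lk\,\Phi*\Big(\e\eta_-|\om_{l,+}|_0+\e\eta_+|\om_{l,-}|_0+\beta_1|\om_l|_0+\frac\beta l|\pa_1\om_l|_0\Big).
\end{equation}
We use the Cauchy--Schwarz inequality and three bounds for $\om_+$:
\begin{gather*}
\|(\eta_-/a_+)^{1/2}a_+\om_+\|_{L^2}\le D_k^{1/2},\qquad\|(\eta_+/a_-)^{1/2}a_+\om_+\|_{L^2}\les D_k^{1/2},\\
\|a^{-1/2}a_+\om_+\|_{L^2}\les E_k^{1/2}+\mu_1^{-1/2}D_k^{1/2}.
\end{gather*}
The second follows from \eqref{near}, because $\eta_+a_+/a_-\le\eta_-+\min(\eta_+,M\la)$. The third follows from \eqref{adiff}. They serve, in this order, for the first, the second and the last two terms of \eqref{R}. The dual weights $a_+/\eta_-$, $a_-/\eta_+$ and $a$ are tempered, so $\Phi*$ may be dropped. The weights $a,a_\pm$ of index $k$ are at most $C(l/k)^2$ times those of index $l$. Thus the right side of \eqref{Ek} is bounded by
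\begin{equation}\label{Rsum}
C\sum_{l\ge k/8}\frac{l^2}{k^2}\Big[\e(D_kD_l)^{\frac12}+\big(E_k^{\frac12}+\mu_1^{-\frac12}D_k^{\frac12}\big)\big(\beta_1E_l^{\frac12}+\beta\mu_1^{-\frac12}\tilde D_l^{\frac12}\big)\Big].
\end{equation}

\noindent{\bf Step 3.} Dissipation along the field.

Let $G_\pm=(\pa_t\mp\pa_1)\om_\pm$. Integration by parts gives
\begin{align*}
\frac d{dt}\int a\,\om_+\cdot\pa_1\om_-={}&\int a\big(2\pa_1\om_+\cdot\pa_1\om_-+G_+\cdot\pa_1\om_--G_-\cdot\pa_1\om_+\big)\\
&+\int\om_+\cdot\big((\pa_ta+\pa_1a)\pa_1\om_--\pa_1a\,G_-\big).
\end{align*}
Put $I_k=\varsigma\mu_1k^{-2}\int a\,\om_+\cdot\pa_1\om_-$, so that $|I_k|\les E_k$. We have $2\varsigma\pa_1\om_+\cdot\pa_1\om_-=|\pa_1\om_*|^2-|\pa_1\om_k|^2$. Young's inequality, \eqref{da} and \eqref{near} therefore yield
\[
\frac d{dt}I_k+\frac12\tilde D_k\les D_k+\mu_1k^{-2}\sum_\pm\int a|G_\pm|^2.
\]
We read $G_\pm$ from \eqref{vort}. Its diffusion part is bounded by $\mu_0|\Delta\om_\pm|+|\mu_2||\Delta\om_*|$ and contributes $O(D_k)$. For the rest we use \eqref{low}, \eqref{R}, \eqref{near} and $\mu_1\bar\eta^2\les\min(\bar\eta,\la)$. The result is
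\begin{equation}\label{Ik}
\frac d{dt}I_k+\frac12\tilde D_k\les D_k+\Big(\sum_{l\ge k/8}\frac{l^2}{k^2}\big(\e D_l^{1/2}+\beta E_l^{1/2}\big)\Big)^2.
\end{equation}

\noindent{\bf Step 4.} Summation.

Let
\[
\mathcal E=\sum_{k\ge16}k^{2N-10}(E_k+c_1I_k),\qquad\mathcal D=\sum_{k\ge16}k^{2N-10}(D_k+\tilde D_k).
\]
We take $c_1>0$ so small that $c_1|I_k|\le E_k/2$ and that \eqref{Ek} absorbs $c_1$ times the term $D_k$ in \eqref{Ik}. The blocks $l=2,4,8$ are controlled directly. By \eqref{low} and \eqref{beta},
\[
\sum_{l\le8}E_l\les\e^2,\qquad\mathcal D_0:=\sum_{l\le8}(D_l+\tilde D_l)\les\e^2\Big(\mu_1+\int\eta_+\eta_-\,dx\Big).
\]
Also $E_k(0)\les\e^2k^{8-2N}$ by \eqref{low}, so $\mathcal E(0)\les\e^2$. The matrix $(k/l)^{N-7}1_{l\ge k/8}$ is bounded on $\ell^2$. Summing \eqref{Ek}, \eqref{Rsum} and \eqref{Ik}, and using $\beta_1\les\beta\les\e\mu_1$, we obtain for small $\e$
\[
\frac d{dt}\mathcal E+c\mathcal D\les\Big(\beta_1+\frac{\beta^2}{\mu_1}\Big)(\mathcal E+\e^2)+\mathcal D_0.
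\]
By \eqref{beta} and Gronwall's inequality, $\mathcal E(t)+\int_0^t\mathcal D\les\e^2\tau^{1+C\e}\le\e^2\tau^2$.

Now let $W_\pm=(\eta_\mp+\mu_1)/(\eta_\pm+\mu_1)$. These weights are tempered, and $W_+W_-=1$. For $k\ge16$,
\[
\int_0^t\!\!\int W_\pm|\om_{k,\pm}|^2\les k^2\int_0^t(D_k+\mu_1E_k)\les k^{12-2N}\e^2\tau^3.
\]
By \eqref{low} and \eqref{beta}, $\int_0^t\!\int W_\pm|S_{16}z_\pm|_{N-6}^2\,dx\,dt'\les\e^2\tau$. Summing the blocks with \eqref{BS}, we get
\[
\int_0^t\!\!\int_\R W_\pm|z_\pm|_{N-6}^2\,dx\,dt'\les\e^2\tau^3.
\]
The proposition follows from \eqref{Fest}, \eqref{flat} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Proposition \ref{long}}
The function
\[
\mathcal N(T)=\int_{[0,T]\times\R}\tau^\delta\,d\sigma_n
\]
is continuous while the solution is smooth, and $\mathcal N(0)\le\e$. Assume that $T\le T_*$ and $\mathcal N(T)\le2\e$.

Let $\kappa=13/(N-7-n)$, so that $\kappa\le\delta/8$. We use the interpolation inequality
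\[
\|F\|_{W^{n+13,1}}\les\|F\|_{W^{n,1}}^{1-\kappa}\|F\|_{W^{N-7,1}}^\kappa
\]
and Proposition \ref{high}. For every power of two $J$ they give
\[
\int_{\{t\le T:\ J\le\tau<2J\}}\|F_\pm\|_{W^{n+13,1}}\,dt\les(\e J^{-\delta})^{1-\kappa}(\e^2J^3)^\kappa\le\e J^{-\delta/2}.
\]
Hence $\sigma_{n+13}([0,T]\times\R)\les\e$.

Next insert Lemma \ref{lin} in \eqref{Fest}. In each product the smaller index is at most $(n+1)/2\le n-12$. So one factor is controlled by $\sigma_n$ and the other by $\sigma_{n+13}$. If $t_1$ is the time variable of $\sigma_n$, then $\tau(t)\le\tau(t_1)\tau(t-t_1)$. Lemma \ref{inter} now gives
\[
\mathcal N(T)\le\e+C\big(1+\mu_1\tau(T_*)^\delta\big)\,\mathcal N(T)\,\sigma_{n+13}([0,T]\times\R)\le\e+C\e^{3/2},
\]
because $\tau(T_*)^\delta=(\e\mu_1)^{-1/2}$. For small $\e_0$ this improves the assumption. So $\mathcal N\le2\e$ as long as $T\le T_*$ and the solution is smooth.

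Since $\|K_\pm\|_{L^2_x}+\|K_0\|_{L^2_x}\les\tau^{-1/4}$, Lemma \ref{lin} yields
\[
\|z(t)\|_{H^m}\les\int_{t'\le t}\tau(t-t')^{-1/4}d\sigma_n(t',x')\les\e.
\]
Thus the solution reaches $T_*$. The mean of the middle expression over $t\in[0,T_*]$ is at most $C\e\,\tau(T_*)^{-1/4}=C\e(\e\mu_1)^A$. This provides $T_1$.\qed

\section{Global well-posedness for the MHD equations}

\subsection{Main results}
Recall that $m\ge4$ and $A\ge3$ are arbitrary integers and that $N=m+900A$.

\begin{theorem}\label{thm2}
Let $\Omega=\R^2$ or $\R\times[0,1]$. There are $\e_0,C>0$, depending only on $m$ and $A$, with the following property. Let $\nu,\mu\in[0,1]$, and let the data be admissible and satisfy \eqref{data} with $0<\e\le\e_0$.
\begin{enumerate}
\item If $\nu\ge(\e\mu)^A$, then \eqref{Els} has a unique solution $z\in L^\infty(0,\infty;H^m)$, and
\begin{equation}\label{Hm}
\|z(t)\|_{H^m}\le C\e
\end{equation}
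for all $t\ge0$.
\item If $\nu<(\e\mu)^A$, then \eqref{Els} has a global solution satisfying \eqref{Hm} up to a time $T_*\ge(\e\mu)^{-A}$, and
\[
\|z(t)\|_{H^1}\le C\e(\e\mu)^A\qquad\text{for all }t\ge T_*.
\]
For $\nu>0$ this is the unique strong solution. For $\nu=0$ it is a distributional solution after $T_*$. If $\nu\ge\exp(-(\e\mu)^{-A})$, then also $\|z(t)\|_{L^\infty}\le C\e$ for all $t\ge0$.
\end{enumerate}
In particular, $\sup_{t\ge0}\|z(t)\|_{H^1}\le C\e$ for every $(\nu,\mu)\in[0,1]^2$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Omega=\R^3$. There are $\e_0,C>0$, depending only on $m$ and $A$, with the following property. Let the data be divergence free and axisymmetric about the $x_1$ axis, and let them satisfy \eqref{data} with $0<\e\le\e_0$. If $\nu,\mu\in[0,1]$ and
\[
\min(\nu,\mu)\ge\big(\e\max(\nu,\mu)\big)^A,
\]
then \eqref{Els} has a unique solution $z\in L^\infty(0,\infty;H^m)$, and \eqref{Hm} holds for all $t\ge0$.
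\end{theorem}

\begin{remark}
Both theorems give \eqref{Hm} for all times along the curves $\nu=\mu^j$, $1\le j\le A$, with one threshold. For $j>1$ the Prandtl number tends to zero with $\mu$, and $|\mu_2|/\mu_1$ tends to one. We have not tried to optimize $N$.
\end{remark}

\subsection{An estimate uniform in the resistivity}
The next lemma is of a known type; for $\mu=0$ in $\R^2$ see \cite{DPZ}. As in \cite{RWXZ,DPZ}, the worst cubic term is removed by means of the equation for $b$. We give a proof because we need uniformity in $\mu$, as well as the strip.

\begin{lemma}\label{small}
Let $d=2$ and $0<\nu,\mu\le1$. There is $c>0$, independent of $\nu$ and $\mu$, such that a smooth admissible solution with $\|z(T_1)\|_{H^m}\le c\nu$ satisfies $\|z(t)\|_{H^m}\les\|z(T_1)\|_{H^m}$ for all $t\ge T_1$.
\end{lemma}

\begin{proof}
Let $h=b-B_0$, $\pa_b=b\cdot\na$ and $D_t=\pa_t+v\cdot\na$. Write $v=\na^\perp\psi$ and $h=\na^\perp\phi$ with $\na^\perp=(-\pa_2,\pa_1)$. Then
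\[
D_tv+\na p=\nu\Delta v+\pa_bh,\qquad D_th=\mu\Delta h+\pa_bv,\qquad[D_t,\pa_b]=\mu\Delta h\cdot\na,
\]
and $D_t\phi=\pa_1\psi+\mu\Delta\phi$ up to a function of $t$. Put
\[
e=\|(v,h)\|_{H^m},\qquad D=\|\na v\|_{H^m}+\|\pa_bh\|_{H^{m-1}},
\]
and assume that $e$ is small. We write $\psi_\al=\pa^\al\psi$ and $\phi_\al=\pa^\al\phi$. The symbol $\mathcal O$ denotes terms bounded by $Ce(D^2+\mu\|\na h\|_{H^m}^2)$. We use freely that $H^i\cdot H^j\subset L^2$ for $i,j\ge0$ with $i+j\ge2$.
\smallskip

\noindent{\bf Step 1.} Jacobians.

We have
\begin{equation}\label{Jac}
J(f,g):=\na^\perp f\cdot\na g=(\pa_bf\,\pa_2g-\pa_2f\,\pa_bg)/b^1.
\end{equation}
Let $D'=\sum_{|\al|\le m-1}\|\pa_b\pa^\al h\|_{H^{m-1-|\al|}}$. By \eqref{Jac},
\begin{equation}\label{Jh}
\|J(\pa^\al h^i,\pa^{\al'}h^j)\|_{L^2}\les eD'\qquad(|\al|+|\al'|\le m-1).
\end{equation}
Since $[\pa_i,\pa_b]=J(\pa_i\phi,\cdot)$, this gives $D'\les D+eD'$, and so $D'\les D$. It also gives $\|[\pa^\al,\pa_b]h\|_{L^2}\les eD$ for $|\al|\le m$. After one integration by parts we obtain, for $|\al|=m+1$,
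\begin{equation}\label{dual}
\Big|\int f\,\pa_b\phi_\al\Big|\les\|f\|_{H^1}D.
\end{equation}
Consequently, if $G$ is smooth near $0$ with $G(0)=0$, and $|\al|=|\al'|=m+1$, then
\begin{equation}\label{pert}
\int\psi_\al\,\pa_b\big(G(h)\phi_{\al'}\big)=\mathcal O.
\end{equation}

\noindent{\bf Step 2.} The top order energy.

The equation for $v$ gives
\begin{equation}\label{vtop}
\frac12\frac d{dt}\|\na^mv\|_{L^2}^2+\nu\|\na^{m+1}v\|_{L^2}^2=\sum_{|\al|=m+1}\binom{m+1}\al\int\psi_\al\pa_b\phi_\al+\mathcal O.
\end{equation}
For $|\al|=m+1$ we construct $g_\al=\phi_\al+O(|h||\na^mh|)$ such that
\begin{equation}\label{gtop}
\frac12\frac d{dt}\|g_\al\|_{L^2}^2+\mu\|\na\phi_\al\|_{L^2}^2=-\int\psi_\al\pa_b\phi_\al+\mathcal O.
\end{equation}

If $\al=(1,0)+\al'$, take $g_\al=\pa_b\phi_{\al'}$. Then $\|g_\al\|_{L^2}\les\min(D,\|\na h\|_{H^m})$ and
\[
D_tg_\al=\pa_b\psi_\al+\mu\Delta g_\al-2\mu\sum_i\pa_ih\cdot\na\pa_i\phi_{\al'}-\pa_b[\pa^{\al'},v\cdot\na]\phi.
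\]
The last term is $O(eD)$ in $L^2$. Multiplying by $g_\al$ and using \eqref{pert}, we get \eqref{gtop}.

If $\al=(0,m+1)$, write $\psi_j=\pa_2^j\psi$ and $\phi_j=\pa_2^j\phi$, and take $g_\al=(b^1)^{-m-1}\phi_{m+1}$. We have
\[
D_t\phi_{m+1}=\pa_b\psi_{m+1}+\mu\Delta\phi_{m+1}-\sum_{j=1}^m\binom{m+1}jJ(\psi_j,\phi_{m+1-j}).
\]
By \eqref{Jac} and $\psi_1=-v^1$, the term $j=1$ contributes
\[
\frac{m+1}{b^1}\big(\phi_{m+1}\,\pa_bv^1-\pa_2v^1\,\pa_b\phi_m\big).
\]
Since $D_tb^1=\pa_bv^1+\mu\Delta h^1$, the part with $\pa_bv^1$ cancels in $D_tg_\al$. Now multiply $D_tg_\al$ by $g_\al$ and integrate. The term $\pa_b\psi_{m+1}$ gives the right side of \eqref{gtop}, by \eqref{pert}. The terms with a factor $\mu$ give $-\mu\|\na\phi_{m+1}\|_{L^2}^2+\mathcal O$. In the Jacobians, the terms where $\pa_b$ falls on $\phi$ are $\mathcal O$. What remains, for $2\le j\le m$ and $\Gamma=(b^1)^{-2m-3}$, is
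\[
\int\Gamma\phi_{m+1}\phi_{m+2-j}\,\pa_b\psi_j=-\int\psi_j\,\pa_b\big(\Gamma\phi_{m+2-j}\phi_{m+1}\big).
\]
Here $\|\psi_j\|_{H^2}\les D$. So this is $\mathcal O$: we use \eqref{dual} when $\pa_b$ falls on $\phi_{m+1}$, and $D'\les D$ otherwise. This proves \eqref{gtop}.
\smallskip

\noindent{\bf Step 3.} Dissipation of $\pa_bh$.

From $\pa_1\int b^1f^2dy=\int\pa_b(f^2)dy$ we get $\|f\|_{L^\infty_xL^2_y}^2\les\|f\|_{L^2}\|\pa_bf\|_{L^2}$. Also $\|h^2\|_{L^2_xL^\infty_y}^2\les\|h\|_{L^2}\|\pa_1h\|_{L^2}$, because $\pa_2h^2=-\pa_1h^1$. So the identity $b^1\pa_1h=\pa_bh-h^2\pa_2h$ gives
\[
\|\pa_1h\|_{L^2}\les D+e\big(\|\pa_1h\|_{L^2}D\big)^{1/2},
\]
whence $\|\pa_1h\|_{L^2}\les D$. Moreover
\[
\dv\pa_bh=-2J(h^1,h^2)=-2\curl(h^1\na h^2).
\]
With \eqref{Jh}, this shows that $\na p=(1-\PP)(\pa_bh-v\cdot\na v)$ satisfies $\|\na p\|_{H^{m-1}}\les eD$.

Let $Y=\sum_{|\al|\le m-1}\int\pa^\al v\cdot\pa_b\pa^\al h$. Then
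\begin{align*}
\frac{dY}{dt}&=\sum_\al\int\Big(D_t\pa^\al v\cdot\pa_b\pa^\al h-\pa_b\pa^\al v\cdot D_t\pa^\al h+\mu\,\pa^\al v\cdot(\Delta h\cdot\na)\pa^\al h\Big)\\
&\ge\frac12\|\pa_bh\|_{H^{m-1}}^2-C\|\na v\|_{H^m}^2-C\mu\|\na h\|_{H^m}^2.
\end{align*}
For a small constant $c_2$, set
\[
E=\|(v,h)\|_{L^2}^2+\|\na^mv\|_{L^2}^2+\sum_{|\al|=m+1}\binom{m+1}\al\|g_\al\|_{L^2}^2-c_2\nu Y\approx e^2.
\]
The $L^2$ energy identity, \eqref{vtop} and \eqref{gtop} give
\[
\frac{dE}{dt}+c\nu D^2+c\mu\|\na h\|_{H^m}^2\le Ce\big(D^2+\mu\|\na h\|_{H^m}^2\big).
\]
So $E$ does not increase while $e/\nu$ is small, and the lemma follows by continuity.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}
In the first three steps $\nu,\mu>0$ and $z(0)\in H^\infty$. Proposition \ref{long} gives \eqref{Hm} on $[0,T_*]$, and a time $T_1\le T_*$ with
\[
\|z(T_1)\|_{H^m}\le\e_1:=C\e(\e\mu_1)^A.
\]

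\noindent{\bf Step 1.} Theorem \ref{thm2}(1).

Since $\mu_1\le\max(\nu,\mu)$ and $\nu\ge(\e\mu)^A$, we have $\e_1\le C\e\nu$. So Lemma \ref{small} applies from the time $T_1$ on.
\smallskip

\noindent{\bf Step 2.} Theorem \ref{thm3}.

Here $\e_1\le C\e\mu_0$, where $\mu_0=\min(\nu,\mu)$. The usual energy estimate is
\[
\frac d{dt}\|z\|_{H^m}^2+2\mu_0\|\na z\|_{H^m}^2\le C\|z\|_{H^m}\|\na z\|_{H^m}^2.
\]
Hence $\|z\|_{H^m}$ does not increase after $T_1$, and the solution is global.
\smallskip

\noindent{\bf Step 3.} Theorem \ref{thm2}(2).

Now $\nu\le\mu_1\le\mu$. So $T_*\ge(\e\mu)^{-A}$ and $\e_1\le C\e(\e\mu)^A\le\mu$. The solution is global because $d=2$. For $t\ge T_1$, the energy identity gives $\|z(t)\|_{L^2}\le\e_1$ and $\mu\int_{T_1}^\infty\|\na b\|_{L^2}^2\le\e_1^2$. In two dimensions $\int(v\cdot\na v)\cdot\Delta v=0$, so
\[
\frac12\frac d{dt}\|\na(v,b)\|_{L^2}^2+\nu\|\Delta v\|_{L^2}^2+\mu\|\Delta b\|_{L^2}^2\les\|\na v\|_{L^2}\|\na b\|_{L^2}\|\Delta b\|_{L^2}.
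\]
We used Ladyzhenskaya's inequality, which holds on $\R\times\T$ for functions with zero mean in $y$. Gronwall's inequality yields
\[
\|\na z(t)\|_{L^2}^2+\nu\int_{T_1}^t\|\na^2z\|_{L^2}^2\les\e_1^2\exp(C\e_1^2/\mu^2)\les\e_1^2.
\]
This is the $H^1$ bound. At the next order,
\[
\frac d{dt}\|\na^2z\|_{L^2}^2+2\nu\|\na^3z\|_{L^2}^2\les\|\na z\|_{L^2}\|\na^2z\|_{L^2}\|\na^3z\|_{L^2}.
\]
Young's inequality and the previous bound give $\|z(t)\|_{H^2}\les\e_1/\nu$. Splitting the frequencies at $|\xi|=2/\nu$, we find $\|z(t)\|_{L^\infty}\les\e_1\sqrt{\log(2/\nu)}$. This is $O(\e)$ if $\nu\ge\exp(-(\e\mu)^{-A})$.
\smallskip

\noindent{\bf Step 4.} General data and vanishing coefficients.

Mollifying the data with a radial kernel preserves admissibility and \eqref{data}. If $\mu=0$, take $\mu_j\downarrow0$ and $\nu_j=\max(\nu,\mu_j)$. If $\nu=0<\mu$, take $\nu_j\downarrow0$. For large $j$ these coefficients lie in the same case of the theorems as $(\nu,\mu)$.

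The approximate solutions obey the bounds above, and their time derivatives are bounded in $L^\infty(0,\infty;H^{-1})$. A subsequence therefore converges in $C([0,T];L^2_{\rm loc})$ for every $T$. The limit is a solution with the same bounds. Uniqueness in $L^\infty H^m$ follows from the $L^2$ estimate for the difference of two solutions.\qed

\section{Appendix}

\subsection{Kernel estimate for the heat operator}

\begin{lemma}\label{heat}
Let $P(\xi)$ be smooth away from $0$ and homogeneous of degree $i\in\{0,\dots,7\}$. For $\varrho\ge0$,
\[
|P(D)e^{\varrho\Delta}F|_0(x)\les\int_\R\frac{\|(1-\Delta)^6F(x',\cdot)\|_{L^1_y}}{(1+\sqrt\varrho+|x-x'|)^{i+3/2}}\,dx'.
\]
On $\R\times\T$ this holds with the mode $\xi_2=0$ omitted.
\end{lemma}

The omitted mode does not occur in Lemma \ref{lin}, because admissible fields have zero mean in $y$.

\begin{proof}
On $\R^d$, put $L=1+\sqrt\varrho+|X|$. Split the symbol $P(\xi)\langle\xi\rangle^{-12}e^{-\varrho|\xi|^2}$ into smooth pieces with $|\xi|\approx2^j$, $j\in\Z$. Integration by parts bounds the kernel of each piece by $C2^{j(d+i)}(1+2^jL)^{-12}$. Since $0<d+i<12$, the sum is at most $CL^{-d-i}$. Its $L^2_y$ norm is at most $C(1+\sqrt\varrho+|x|)^{-i-3/2}$. Young's inequality in $y$ gives the claim.

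On $\R\times\T$ the remaining modes have $|\xi_2|\ge\pi$. So we may multiply the symbol by a smooth function of $\xi_2$ that vanishes for $|\xi_2|\le1$ and equals $1$ for $|\xi_2|\ge2$. Every derivative of the new symbol is $O(e^{-\varrho/2}\langle\xi\rangle^{-5})$. Its kernel on $\R^2$ is therefore $O(e^{-\varrho/2}\langle X\rangle^{-12})$, and the periodized kernel is $O(e^{-\varrho/2}\langle x\rangle^{-11})$. This is stronger than required.
\end{proof}

\subsection{Commutator estimate}

\begin{lemma}\label{comm}
Under \eqref{low} and \eqref{beta}, the estimate \eqref{R} holds for $k\ge16$. It also holds with the two signs exchanged.
\end{lemma}

\begin{proof}
By \eqref{low} and the Sobolev embedding in $y$,
\begin{equation}\label{pw}
|\na z_\pm|+|\na^2z_\pm|\les\e\eta_\pm+\beta,\quad|\pa_1z_\pm|+|\na\pa_1z_\pm|+|\na z_\pm^\flat|\les\e\eta_\pm+\beta_1.
\end{equation}
The right sides are tempered, so $S_lz_\pm$ obeys the same bounds. For the blocks, \eqref{BS} and \eqref{flat} give
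\begin{equation}\label{block}
\begin{gathered}
l|\Delta_lz_\pm|_0+|\na\Delta_lz_\pm|_0\le\Phi*|\om_{l,\pm}|_0,\\
l|\Delta_lz^\flat_\pm|_0+|\na\Delta_lz^\flat_\pm|_0+|\pa_1\Delta_lz_\pm|_0\le l^{-1}\Phi*|\pa_1\om_{l,\pm}|_0.
\end{gathered}
\end{equation}
Also $l^{-1}|\pa_1\om_{l,\pm}|_0\le\Phi*|\om_{l,\pm}|_0$. So it suffices to bound $|R_{k,+}|_0$ by $\sum_{l\ge k/8}(l/k)\,\Phi*(Y_{l,+}+Y_{l,-})$, where
\[
Y_{l,\pm}=(\e\eta_\mp+\beta_1)|\om_{l,\pm}|_0+(\e\eta_\mp+\beta)\,l^{-1}|\pa_1\om_{l,\pm}|_0.
\]

The spectrum of $Q(f,g)$ lies in the sum of the spectra of $f$ and $g$. Hence
\[
\Delta_kQ(z_-,z_+)=\Delta_k\sum_{l\ge k/8}\big(Q(S_lz_-,\Delta_lz_+)+Q(\Delta_lz_-,S_{2l}z_+)\big).
\]
By \eqref{Qest}, \eqref{pw} and \eqref{block}, the two terms are bounded by $\Phi*Y_{l,+}$ and $\Phi*Y_{l,-}$.

The commutator in $R_{k,+}$ equals
\[
\sum_{l\ge k/8}[\Delta_k,\tilde z_-\cdot\na]\om_{l,+}+\sum_{k/8\le l\le8k}\Delta_k\big(\Delta_l\tilde z_-\cdot\na S_{k/8}\curl z_+\big).
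\]
Write $\tilde z_-\cdot\na=z_-^1\pa_1+z_-^\flat\cdot\na$. By \eqref{pw} and \eqref{block}, each term of the second sum is bounded by $\Phi*Y_{l,-}$. For the first sum, suppose that $|\na f|\le W(x)$ with $W$ tempered. The mean value theorem, applied inside the convolution defining $\Delta_k$, gives
\[
\big|[\Delta_k,f]g\big|_0\le k^{-1}\Phi*(W|g|_0).
\]
We use this with $f=z_-^1$, $g=\pa_1\om_{l,+}$ and with $f=z_-^\flat$, $g=\na\om_{l,+}$. The result is $(l/k)\,\Phi*Y_{l,+}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. 305 (1988), 175--191.

\bibitem{CL} Y. Cai and Z. Lei, \emph{Global well-posedness of the incompressible magnetohydrodynamics}, Arch. Ration. Mech. Anal. 228 (2018), 969--993.

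\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, 1962.

\bibitem{DPZ} S. Ding, R. Pan and Y. Zhu, \emph{Global well-posedness of 2D incompressible MHD equations without magnetic diffusion}, arXiv:2505.15532.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965), 697--715.

\bibitem{HXY} L.-B. He, L. Xu and P. Yu, \emph{On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves}, Ann. PDE 4 (2018), Art. 5.

\bibitem{JW} R. Ji and J. Wu, \emph{The resistive magnetohydrodynamic equation near an equilibrium}, J. Differential Equations 268 (2020), 1854--1871.

\bibitem{JRZ} F. Jiang, X. Ren and Y. Zhou, \emph{On global-in-time solutions of incompressible MHD equations with small Alfv\'en numbers}, arXiv:2604.23735.

\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, \emph{Global small solutions of 2-D incompressible MHD system}, J. Differential Equations 259 (2015), 5440--5485.

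\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang and Z. Zhang, \emph{Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion}, J. Funct. Anal. 267 (2014), 503--541.

\bibitem{ST} M. Sermange and R. Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math. 36 (1983), 635--664.

\bibitem{WZ1} D. Wei and Z. Zhang, \emph{Global well-posedness of the MHD equations in a homogeneous magnetic field}, Anal. PDE 10 (2017), 1361--1406.

\bibitem{WZ2} D. Wei and Z. Zhang, \emph{Global well-posedness of the MHD equations via the comparison principle}, Sci. China Math. 61 (2018); arXiv:1705.10010.

\end{thebibliography}

\end{document}
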